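\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Pb}{\mathbb{P}}
\DeclareMathOperator{\RD}{RD}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\FW}{F}

\title{Tschirnhaus transformations via traces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Wolfson's upper bounds on the resolvent degree $\RD(n)$ of the general polynomial of degree $n$, including Hilbert's bound $\RD(9)\le 4$. All of the bounds come from estimating one integer: the least degree of a proper extension of a field that is closed under algebraic functions of $d$ variables. The constructions we use are due to Bring, Wiman and Reichstein--Scavia. In this setting each takes one paragraph and needs no genericity hypothesis. As a by-product, we show that $\RD(n)\le n-6$ for $n\ge 16$.
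\end{abstract}

\section{Introduction}
This paper gives an elementary proof of the main theorem of Wolfson's \emph{Tschirnhaus transformations after Hilbert} \cite{Wo}. A root of
\[
    z^n+a_1z^{n-1}+\cdots+a_n
\]
is an algebraic function of $n$ variables. The \emph{resolvent degree} $\RD(n)$ is the least $d$ such that this function can be built from field operations and algebraic functions of at most $d$ variables (see Section~\ref{s:rd}). Brauer \cite{Br} showed that $\RD(n)\le n-r$ when $r\ge4$ and $n\ge B(r):=(r-1)!+1$. By developing Hilbert's treatment of the degree 9 \cite{Hi}, Wolfson replaced $B$ with a smaller function $\FW$, which we recall in Definition~\ref{d:F}.

\begin{theorem}[Wolfson]\label{t:main}\mbox{}
\begin{enumerate}
    \item If $r\ge 1$ and $n\ge\FW(r)$, then $\RD(n)\le n-r$.
    \item We have $\FW(r)\le B(r)$ for $r\ge 4$, and $\FW$ begins as follows.\footnote{In \cite{Wo}, this part also records that no smaller thresholds were then in print. That was a comparison with the bounds of Bring ($5$ for $r=4$), Segre ($9$ for $r=5$), Sylvester ($44$ for $r=6$) and Brauer, and it follows from what is stated here. Smaller thresholds have since been found for $r\ge 6$; see Appendix~\ref{a:hist}.}
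    \[
        \begin{array}{c|ccccccc}
            r & 1 & 2 & 3 & 4 & 5 & 6 & 7\\ \hline
            \FW(r) & 2 & 3 & 4 & 5 & 9 & 41 & 121
        \end{array}
    \]
    \item $B(r)/\FW(r)\to\infty$ as $r\to\infty$.
\end{enumerate}
\end{theorem}
\noindent
We obtain the first part by combining Theorems~\ref{t:bounds} and~\ref{t:compare}. The other two parts are contained in Theorem~\ref{t:compare}.

The closest earlier work is that of Reichstein and Scavia \cite{RS}, who proved that $\RD(n)\le n-r$ for $r\ge4$ and $n\ge (r-2)^2+2$. Their Remark 3.2 gives an easier argument for the threshold $(r-1)^2+1$. Either bound is far better than $\FW$ for large $r$, but neither gives the cases $(n,r)=(5,4)$, $(9,5)$ or $(10,5)$ of Theorem~\ref{t:main}. The shortest proof of the whole theorem that we know how to assemble from the literature therefore has three separate parts: \cite{RS} for $r\ge 6$, the Bring--Hamilton reduction for $r=4$, and one of the rigorous versions \cite{Seg,Di,Su1} of the arguments of Hilbert and Wiman for $r=5$. We replace these with one argument that quotes no result about resolvent degree.

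\begin{remark}\label{r:credit}
We claim no new Tschirnhaus transformation. The sources and the savings are as follows.
\begin{enumerate}
    \item For $r\ge 6$, the key idea is that of \cite[Remark 3.2]{RS}: a transformation of low degree involves few parameters. By working with traces of an arbitrary element, we dispense with their choice of an extremal polynomial and their weight estimate for symmetric functions. In this range the saving is modest, and our threshold $r^2-r+1$ is larger than theirs.
    \item For $r=5$, the construction is Wiman's \cite[\S\S3--4]{Wi}. He diagonalizes a pencil of quadrics, which presupposes that the pencil is sufficiently general. We use only one degenerate member, which every pencil has (compare the translator's notes in \cite{Su2}).
    \item Fields closed at level $d$ go back to Arnold and Shimura \cite{AS} and were developed by Reichstein \cite{Re}. They are also used in \cite{RS}, where an induction on $n$ plays the role of our least degree $N$.
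\end{enumerate}
\end{remark}

Treating all $r$ together also yields one bound that appears to be new. Proposition~\ref{p:16} lowers the threshold for $r=6$ from the value $18$ of \cite{RS} to $16$. It is not used in the proof of Theorem~\ref{t:main}.

\paragraph*{Remarks on the Proof.}
Let $K$ be a field in which every algebraic function of $d$ variables can be evaluated, and let $L/K$ be a proper extension of least degree $N$. To prove that $\RD(n)\le d$, it is enough to show that $N>n$. Suppose that a nonzero $y\in L$ satisfies
\begin{equation}\label{e:null}
    \Tr(y)=\Tr(y^2)=\cdots=\Tr(y^m)=0.
\end{equation}
After rescaling, $y$ is an algebraic function of $N-m-1$ variables. It does not lie in $K$, so $N>d+m+1$.

It remains to solve \eqref{e:null}, and there are two tools. First, $K$ contains the roots of every polynomial of degree less than $N$. This handles $m=3$, and it handles $m=4$ when $N\ge 9$. Second, $K$ contains the algebraic closure of any subfield generated over $\C$ by $d$ elements. This handles $m^2\le d$, because for $y=b_0+b_1x+\cdots+b_mx^m$ the equations \eqref{e:null} involve only $\Tr(x),\ldots,\Tr(x^{m^2})$.

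Both tools apply to degenerate equations, and any nonzero solution $y$ will do. We therefore need none of the smoothness theorems of \cite{Wo}, nor its moduli spaces, nor the theorems of Merkurjev--Suslin and Waldron on which it relies.

\paragraph*{Outline of the Paper.}
Section~\ref{s:rd} reduces bounds on $\RD(n)$ to bounds on $N$. Section~\ref{s:traces} solves \eqref{e:null}. Section~\ref{s:bounds} deduces the bounds on $\RD(n)$ and compares them with $\FW$. Appendix~\ref{a:bounds} tabulates small cases, and Appendix~\ref{a:hist} summarizes earlier work.

\paragraph*{Conventions.}
All fields contain $\C$, which may be replaced throughout by any algebraically closed field of characteristic 0. A \emph{form} is a homogeneous polynomial of positive degree, possibly the zero polynomial. A \emph{zero} of a system of forms is a nonzero vector at which they all vanish. Our only input from algebraic geometry is that $m$ forms in more than $m$ variables over an algebraically closed field have a zero \cite[Theorem I.7.2]{Har}.

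\section{Resolvent Degree and Closed Fields}\label{s:rd}
We use the field-theoretic form of the definition; see \cite{Br,FW,RS}.

\begin{definition}[{\bf Resolvent degree}]
Let $K_0=\C(a_1,\ldots,a_n)$, with the $a_i$ independent variables. A \emph{$d$-tower} is a chain of fields $K_0\subset K_1\subset\cdots\subset K_s$ in which $K_i=K_{i-1}(\alpha_i)$ and $\alpha_i$ is algebraic over $\C(t_1,\ldots,t_d)$ for some $t_1,\ldots,t_d\in K_{i-1}$. Then $\RD(n)$ is the least $d$ such that $z^n+a_1z^{n-1}+\cdots+a_n$ has a root in a $d$-tower.
\end{definition}

A $d$-tower is also a tower in the geometric sense of \cite[Definition 4.1]{Wo}. Indeed, the coefficients of the minimal polynomial of $\alpha_i$ over $K_{i-1}$ are algebraic over $\C(t_1,\ldots,t_d)$. They therefore generate a field $E$ of transcendence degree at most $d$ over $\C$, and $K_i=K_{i-1}\otimes_E E(\alpha_i)$.

\begin{definition}[{\bf Closed field}]
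A field $K$ is \emph{closed at level $d$} if, for all $t_1,\ldots,t_d\in K$, every element of $\overline{K}$ that is algebraic over $\C(t_1,\ldots,t_d)$ lies in $K$. We write $N(K)$ for the least degree of a proper finite extension of $K$, with $N(K)=\infty$ if there is none.
\end{definition}

\begin{lemma}\label{l:closed}
If $N(K)>n$ for every field $K$ closed at level $d$, then $\RD(n)\le d$.
\end{lemma}
\begin{proof}
Let $K$ be the union of all $d$-towers inside $\overline{K_0}$. Any two $d$-towers lie in a third, obtained by adjoining the generators of the second on top of the first. Thus $K$ is a field, and any $t_1,\ldots,t_d\in K$ lie in a single tower. That tower can be prolonged by any element algebraic over $\C(t_1,\ldots,t_d)$, so $K$ is closed at level $d$. Since $N(K)>n$, the general polynomial of degree $n$ has a root in $K$.
\end{proof}

\section{Tschirnhaus Transformations via Traces}\label{s:traces}
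Throughout this section, $K$ is closed at level $d\ge 1$, the number $N=N(K)$ is finite, $L/K$ is an extension of degree $N$, and $\Tr=\Tr_{L/K}$. By the minimality of $N$, every element of $L\setminus K$ has degree $N$ over $K$, and
\begin{equation}\label{e:binary}
    \text{every binary form over $K$ of degree less than $N$ has a zero over $K$.}
\end{equation}
Since $d\ge1$, the field $K$ is closed under radicals. Hence $N\ge 5$.

\begin{definition}
Let $m\ge 1$. An element $y\in L$ is \emph{$m$-null} if $y\ne 0$ and $\Tr(y^k)=0$ for $1\le k\le m$.
\end{definition}

\begin{lemma}\label{l:null}
If $L$ contains an $m$-null element, then $N>d+m+1$.
\end{lemma}
\begin{proof}
Let $y$ be $m$-null. Then $y\notin K$, since otherwise $\Tr(y)=Ny\ne0$. Let $Y^N+c_1Y^{N-1}+\cdots+c_N$ be its characteristic polynomial. We have $c_N\neq0$, so Newton's identities give $m<N$ and $c_1=\cdots=c_m=0$. After dividing $y$ by an $N$th root of $c_N$, which lies in $K$, we may assume that $c_N=1$. Now $y$ is algebraic over $\C(c_{m+1},\ldots,c_{N-1})$. As $y\notin K$, we conclude that $N-m-1>d$.
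\end{proof}

\begin{proposition}\label{p:exist}
The field $L$ contains an $m$-null element in each of the following cases:
\begin{enumerate}
    \item $m=3$;
    \item $m=4$ and $N\ge 9$;
    \item $m^2\le d$.
\end{enumerate}
\end{proposition}

Before the proof, we record two classical facts about quadratic forms.

\begin{lemma}\label{l:quad}
Let $Q$ be a quadratic form over $K$ in $s$ variables.
\begin{enumerate}
    \item If $Q$ has rank at most $2j$, then $Q$ vanishes on a subspace of dimension at least $s-j$.
    \item If $s=3$ and $N>6$, then $Q$ has a zero over $K$ in common with any cubic form $C$ over $K$ in the same variables.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $K$ is closed under square roots, $Q=X_1^2+\cdots+X_\rho^2$ in suitable coordinates. Grouping the squares in pairs writes $Q$ as a sum of $\lceil\rho/2\rceil$ products of two linear forms. Setting one factor of each product to $0$ proves (1).

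For (2), if $\rho\le2$, then $Q$ vanishes on a 2-dimensional subspace, and we apply \eqref{e:binary} to $C$ on that subspace. If $\rho=3$, then $Q=XZ-Y^2$ in suitable coordinates, and we apply \eqref{e:binary} to the sextic $C(\lambda^2,\lambda\mu,\mu^2)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:exist}]\mbox{}

\medskip\noindent
{\bf Case 1: $m=3$.} Since $N\ge5$, the kernel of $\Tr$ contains a 4-dimensional subspace. By Lemma~\ref{l:quad}(1), the form $\Tr(y^2)$ vanishes on a 2-dimensional subspace of it. There $\Tr(y^3)$ is a binary cubic, and a zero of this cubic is 3-null. By Lemma~\ref{l:null}, it follows that
\begin{equation}\label{e:bring}
    N\ge d+5.
\end{equation}

\medskip\noindent
{\bf Case 2: $m=4$ and $N\ge9$.} Let $x$ be 3-null. The subspace
\[
    \{u\in L~|~\Tr(u)=\Tr(xu)=\Tr(x^2u)=0\}
\]
has dimension at least $6$, so it contains a 5-dimensional subspace $U$ with $x\notin U$. On $U$, consider the forms
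\[
    Q_1(u)=\Tr(u^2),\qquad Q_2(u)=\Tr(xu^2),\qquad C(u)=\Tr(u^3).
\]
By \eqref{e:binary}, the quintic $\det(\lambda Q_1+\mu Q_2)$ has a zero. The corresponding form $Q=\lambda Q_1+\mu Q_2$ has rank at most $4$, so by Lemma~\ref{l:quad}(1) it vanishes on a 3-dimensional subspace of $U$. Put $Q'=Q_2$ if $\lambda\ne0$, and $Q'=Q_1$ otherwise. By Lemma~\ref{l:quad}(2), that subspace contains a zero $u$ of $Q'$ and $C$. Thus $Q_1(u)=Q_2(u)=C(u)=0$.

We now have $\Tr(x^iu^j)=0$ whenever $1\le i+j\le3$. Hence $\Tr(y)$, $\Tr(y^2)$ and $\Tr(y^3)$ vanish on the 2-dimensional space $Kx+Ku$. There $\Tr(y^4)$ is a binary quartic, and a zero of this quartic is 4-null.

\medskip\noindent
{\bf Case 3: $m^2\le d$.} Take any $x\in L\setminus K$, and put $p_i=\Tr(x^i)$. For $y=b_0+b_1x+\cdots+b_mx^m$ with $b_j\in K$, we have
\[
    \Tr(y^k)=\sum_{0\le j_1,\ldots,j_k\le m}p_{j_1+\cdots+j_k}\,b_{j_1}\cdots b_{j_k}.
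\]
For $k=1,\ldots,m$, these are $m$ forms in the $m+1$ variables $b_j$, with coefficients in $\C(p_1,\ldots,p_{m^2})$. They have a zero over the algebraic closure of this field, which lies in $K$ because $m^2\le d$. The resulting $y$ is nonzero, since $x$ has degree $N>d\ge m$ by \eqref{e:bring}. So $y$ is $m$-null.
\end{proof}

\section{The Degree 9 and General Upper Bounds}\label{s:bounds}
The preceding sections give the following bounds.

\begin{theorem}\label{t:bounds}
We have $\RD(n)\le n-r$ in each of the following cases:
\begin{enumerate}
    \item $1\le r\le 4$ and $n\ge r+1$;
    \item $r=5$ and $n\ge9$;
    \item $r\ge6$ and $n\ge r^2-r+1$.
\end{enumerate}
\end{theorem}

To compare them with Theorem~\ref{t:main}, we recall the function $\FW$ from \cite[Notation 5.2 and Definition 5.4]{Wo}.

\begin{definition}\label{d:F}
For $e\ge2$ and $k\ge1$, put $\psi_0=k$ and
\[
    \psi_{i+1}=\left\lceil\psi_i+\frac{1}{\psi_i+1}\binom{\psi_i+e-i}{\psi_i}\right\rceil\qquad(0\le i<e-2).
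\]
With $\psi=\psi_{e-2}$, define\footnote{In \cite{Wo}, the binomial coefficient below appears as the dimension $\binom{\psi+3}{3}-(\psi+1)^2=\binom{\psi+1}{3}$ of the moduli space of cubic hypersurfaces in $\Pb^\psi$.}
\[
    \Phi(e,k)=\max\left\{\frac{(e+k)!}{e!}+1,\ \binom{\psi+1}{3}+e+k+1\right\}.
\]
For $r\le3$, let $\FW(r)=r+1$. For $r\ge4$, let $\FW(r)$ be the least odd integer that is at least $\min_{e+k+1=r}\Phi(e,k)$.
\end{definition}

\begin{theorem}\label{t:compare}
Parts (2) and (3) of Theorem~\ref{t:main} hold, and $\FW(r)\ge r^2-r+1$ for all $r\ge6$.
\end{theorem}

In particular, $n\ge \FW(r)$ always places $(n,r)$ in one of the three cases of Theorem~\ref{t:bounds}. So the two theorems together imply Theorem~\ref{t:main}.

\subsection{Proof of Theorem~\ref{t:bounds}}
\begin{proof}
Put $d=n-r\ge1$, and let $K$ be closed at level $d$. By Lemma~\ref{l:closed}, it suffices to show that $N=N(K)$ exceeds $d+r$. We may assume that $N$ is finite.

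If $r\le4$, this is \eqref{e:bring}. If $r=5$, then $d\ge4$, so \eqref{e:bring} gives $N\ge9$. If $r\ge6$, then $d\ge(r-1)^2$. In the last two cases, Proposition~\ref{p:exist} supplies an $(r-1)$-null element, and Lemma~\ref{l:null} gives $N>d+r$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:compare}}
\begin{proof}
The values of $\FW(r)$ for $4\le r\le7$ can be read from Table~\ref{tab:phi}. In particular, $\FW(6)=41\ge31$.

Let $r\ge7$, and put $m=r-1=e+k$. We show that $\Phi(e,k)\ge m^2+m+1=r^2-r+1$. If $e\le3$, then
\[
    \Phi(e,k)>m!/6\ge m(m-1)(m-2)\ge m^2+m.
\]
Suppose that $e\ge4$. Since $e-i\ge3$ at each step of the recursion,
\[
    \psi_{i+1}\ge\psi_i+\tfrac16(\psi_i+2)(\psi_i+3)\ge2\psi_i+1.
\]
Therefore $\psi+1\ge2^{e-2}(k+1)\ge e(k+1)\ge m+2$, and
\[
    \Phi(e,k)\ge\binom{m+2}{3}+m+1=\binom{m}{3}+m^2+m+1.
\]

We turn to upper bounds on $\FW$. For $r\ge4$, the number $B(r)$ is odd and
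\[
    \Phi(2,r-3)=\max\left\{\tfrac12(r-1)!+1,\ \tbinom{r-2}{3}+r\right\}\le B(r),
\]
so $\FW(r)\le B(r)$. Finally, fix $e$. Then $\psi$ is bounded by a polynomial in $k$, so the first term in the definition of $\Phi(e,k)$ is the larger one for large $k$. Thus $\FW(r)\le(r-1)!/e!+2$ for large $r$, and $\liminf B(r)/\FW(r)\ge e!$. Since $e$ is arbitrary, $B(r)/\FW(r)\to\infty$.
\end{proof}

\subsection{A Further Bound}
The proof of Theorem~\ref{t:main} is now complete. In the last step of their main proof, Reichstein and Scavia treat one coefficient as an indeterminate, as in the proof of Tsen's theorem. Combining that step with Proposition~\ref{p:exist}(2) gives the following.

\begin{proposition}\label{p:16}
If $n\ge16$, then $\RD(n)\le n-6$.
\end{proposition}
\begin{proof}
Put $d=n-6\ge10$, and use the notation of Section~\ref{s:traces}. As above, $L$ contains a 4-null element $x$, and $N\ge d+6$. By Lemma~\ref{l:closed}, it suffices to rule out $N=d+6$.

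Rescale $x$ as in Lemma~\ref{l:null}. The algebraic closure $E$ of $\C(c_5,\ldots,c_{N-2})$ lies in $K$, and every $\Tr(x^i)$ lies in $E[t]$, where $t=c_{N-1}$. For $y=\sum_{j<N}b_jx^j$, the traces $\Tr(y),\ldots,\Tr(y^5)$ are then forms over $E[t]$ in $N\ge16$ variables. We claim that they have a zero over $E[t]$. This is clear if $t\in E$. Otherwise, let each $b_j$ be a polynomial in $t$ of degree at most $s$ with unknown coefficients in $E$. This gives at least $16(s+1)$ unknowns and $(1+2+\cdots+5)s+O(1)=15s+O(1)$ homogeneous equations, so there is a zero for large $s$.

The resulting $y$ is 5-null, and Lemma~\ref{l:null} gives $N>d+6$, a contradiction.
\end{proof}

Reichstein and Scavia ask whether the threshold $\binom r2+1$ always suffices. Proposition~\ref{p:16} confirms this for $r=6$.

\appendix
\section{Explicit Bounds}\label{a:bounds}
\begin{table}[ht]
\centering
\small
\begin{tabular}{c|c|cc|ccc|cccc}
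\hline\hline
$r$ & 4 & \multicolumn{2}{c|}{5} & \multicolumn{3}{c|}{6} & \multicolumn{4}{c}{7}\\ \hline
$(e,k)$ & (2,1) & (2,2) & (3,1) & (2,3) & (3,2) & (4,1) & (2,4) & (3,3) & (4,2) & (5,1)\\
$\psi$ & 1 & 2 & 3 & 3 & 6 & 11 & 4 & 8 & 22 & 88\\
$\Phi$ & 4 & 13 & 9 & 61 & 41 & 226 & 361 & 121 & 1778 & 113571\\ \hline
$\FW(r)$ & 5 & \multicolumn{2}{c|}{9} & \multicolumn{3}{c|}{41} & \multicolumn{4}{c}{121}\\ \hline
\end{tabular}
\caption{The quantities in Definition~\ref{d:F} for $4\le r\le 7$.}\label{tab:phi}
\end{table}

\section{Historical Background}\label{a:hist}
Bring \cite{Bri} reduced the quintic to one parameter, and Case 1 of Proposition~\ref{p:exist} is his reduction. Hamilton \cite{Ham} proved that $n-\RD(n)$ tends to infinity, and Sylvester \cite{Sy} sharpened his thresholds. In 1927, Hilbert \cite{Hi} and Wiman \cite{Wi} each sketched a reduction of the degree 9 to four parameters. Dixmier \cite{Di} pointed out that both sketches assume genericity without proof. Complete proofs were given by Segre \cite{Seg} and by Dixmier, and Sutherland \cite{Su1} repaired Wiman's argument geometrically.

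After the factorial thresholds of Brauer \cite{Br} and Wolfson \cite{Wo}, improvements based on linear subspaces of complete intersections were found by Sutherland \cite{Su1}, Heberle and Sutherland \cite{HS}, and G\'omez-Gonz\'ales \cite{GG}. The first polynomial threshold is that of Reichstein and Scavia \cite{RS}. For $r\ge7$, it remains the best of which we are aware.

\end{document}
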